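\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PDG}{\mathcal{PDG}^+}
\allowdisplaybreaks

\begin{document}

\title{Parabolic De Giorgi classes with doubly nonlinear, nonstandard growth: the sharp integrability threshold for local boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study which integrability forces a member of the De Giorgi class $\PDG$ of Ciani, Henriques, Savchenko and Skrypnik to be locally bounded. In the scale $L^r_tL^s_x$ we obtain a condition of Ladyzhenskaya--Prodi--Serrin type that includes the critical line. In particular the critical Lebesgue exponent is admissible, and a small tail in the critical weak Lebesgue space is already enough. The condition is optimal for all values of the parameters that appear in it. For the doubly nonlinear anisotropic prototype equation, with arbitrary exponents, we prove its necessity by constructing unbounded solutions of finite energy.
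\end{abstract}

\section{Introduction}

Since the work of De Giorgi \cite{DeG} and its parabolic development in \cite{LSU}, it has been understood that the first regularity properties of a weak solution can be extracted from the energy inequalities of its truncations. For nonlinear diffusions this principle has a limit. Solutions of
\begin{equation}\label{iso}
u_t-\operatorname{div}\big(|\nabla u^m|^{p-2}\nabla u^m\big)=0
\end{equation}
may be unbounded when the diffusion is too fast, and boundedness is then recovered from an additional integrability assumption. A similar difficulty arises for the anisotropic equation
\begin{equation}\label{proto}
u_t-\sum_{i=1}^N D_i\Big(u^{(m_i-m)(p_i-1)}|D_iu^m|^{p_i-2}D_iu^m\Big)=0
\end{equation}
when its exponents are far apart. Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS} gathered these equations, together with those of double-phase and Orlicz type, in one energy class, and gave an integrability condition sufficient for the local boundedness of its members. The purpose of this paper is to find the optimal condition.

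We recall the setting. Let $N\ge1$, $1<p_i\le q_i$ and $m_i,n_i>0$, with
\[
\lambda_i:=m_i(p_i-1)\le\Lambda_i:=n_i(q_i-1),\qquad i=1,\dots,N,
\]
and put $m:=\min_i\min(m_i,n_i)$, $q:=\max_iq_i$, $\Lambda:=\max_i\Lambda_i$. Let $\Omega\subset\R^N$ be open and bounded, $\Omega_T:=\Omega\times(0,T]$, and
\[
K_{\vec\rho}(x_0):=\prod_{i=1}^N\{|x_i-x_{0,i}|<\rho_i\},\qquad Q_{\vec\rho,\theta}(x_0,t_0):=K_{\vec\rho}(x_0)\times(t_0-\theta,t_0).
\]
We also write $G_k(u):=\int_k^u(z^m-k^m)_+\,dz$, which is the function $g(u^m,k^m)$ of \cite{CHSS}.

\begin{definition}\label{def}
A function $u\ge0$ is in $\PDG(\Omega_T)$ if
\[
u\in C_{loc}(0,T;L^{m+1}_{loc}(\Omega))\cap L^{m+\Lambda}_{loc}(\Omega_T),\qquad D_iu^{\frac{m+\lambda_i}{p_i}}\in L^{p_i}_{loc}(\Omega_T),
\]
and there is $C>0$ with the following property. Let $Q=K\times(t_0-\theta,t_0)=Q_{\vec\rho,\theta}(x_0,t_0)$ with $Q_{8\vec\rho,8\theta}(x_0,t_0)\subset\Omega_T$, and let $0\le\zeta\le1$ be Lipschitz and vanish on the lateral boundary of $Q$. Then, for all $k>0$ and $t_1\in(t_0-\theta,t_0)$,
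\begin{equation}\label{energy}
\begin{aligned}
&\int_KG_k(u)\zeta^q\,dx\Big|^{t_1}_{t_0-\theta}+\frac1C\sum_{i=1}^N\int_{t_0-\theta}^{t_1}\!\int_Ku^{(m_i-m)(p_i-1)}|D_i(u^m-k^m)_+|^{p_i}\zeta^q\,dxdt\\
&\quad\le C\iint_QG_k(u)|\zeta_t|\,dxdt+C\sum_{i=1}^N\iint_Qu^{(m_i-m)(p_i-1)}(u^m-k^m)_+^{p_i}|D_i\zeta|^{p_i}\,dxdt\\
&\qquad+C\sum_{i=1}^N\iint_Qu^{(n_i-m)(q_i-1)}(u^m-k^m)_+^{q_i}|D_i\zeta|^{q_i}\,dxdt .
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}
Inequality \eqref{energy} is the one verified for sub-solutions in \cite[Section 4]{CHSS}, and our examples satisfy it. The definition printed in \cite{CHSS} has on its left the sum of the supremum in time and the gradient integral over all of $Q$. That version implies \eqref{energy}, so our boundedness results apply to it. Conversely, \eqref{energy} implies that version with the right-hand side doubled. Some such factor is needed even for the heat equation, as one sees by taking $\zeta=1$ on $\{u>k\}$ near a spatial maximum.
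\end{remark}

\subsection*{Novelty and Significance}
Set
\[
\frac1p:=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad\bar\lambda:=\frac pN\sum_{i=1}^N\frac{\lambda_i}{p_i},\qquad\cL:=\max(1,\Lambda),\qquad\cM:=\bar\lambda+(m+1)\frac pN,
\]
and
\begin{equation}\label{S}
\beta_i:=\frac{\cL-\lambda_i}{p_i}\ge0,\qquad\cS:=\sum_{i=1}^N\beta_i=\frac Np(\cL-\bar\lambda),\qquad s_*:=\cS+\cL-1 .
\end{equation}
For $p<N$, Theorems 1.1 and 1.2 of \cite{CHSS} give the local boundedness of $u\in\PDG(\Omega_T)$ when $\cL\le\cM$, and also when $\cL>\cM$ and $u\in L^s_{loc}(\Omega_T)$ with $\varkappa_s:=p(s-s_*)>0$. The iteration used there has an exponent that tends to one as $s\downarrow s_*$, and it gives nothing at $s=s_*$. Nor is it decided there whether the two thresholds are the true ones under anisotropic or $(p,q)$ growth.

We reach the endpoint $s=s_*$, allow different exponents in time and space, and drop the condition $p<N$. We then show that neither threshold can be moved.

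\subsection*{Main Results}
For $Q=K\times I$ let $\|f\|_{r,s;Q}$ be the (quasi-)norm of $L^r(I;L^s(K))$, and define
\[
\Theta(r,s):=\frac{\cL-1}{r}+\frac{\cS}{s}.
\]
For the necessity statements only, we assume one of the following conditions, where $q_l'=q_l/(q_l-1)$:
\begin{itemize}
\item[(H1)] $\cL=\max(1,\lambda_1,\dots,\lambda_N)$;
\item[(H2)] there is an index $l$ with $\Lambda_l=\cL>1$ and $n_l<m+q_l'$.
\end{itemize}

\begin{theorem}\label{th1}
Let $0<r\le\infty$ and $0<s<\infty$. Every $u\in\PDG(\Omega_T)\cap L^r_{loc}(0,T;L^s_{loc}(\Omega))$ is locally bounded in each of the following cases:
\begin{itemize}
\item[(i)] $\cL\le\cM$;
\item[(ii)] $\Theta(r,s)<1$;
\item[(iii)] $\Theta(r,s)=1$, and either $r<\infty$ or $\cL=1$.
\end{itemize}
Conversely, assume {\rm(H1)} or {\rm(H2)}. If none of {\rm(i)--(iii)} holds, then $\PDG(\Omega_T)\cap L^r(0,T;L^s(\Omega))$ contains a function that is not locally bounded.
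\end{theorem}

When $\cL>\cM$, the sufficiency comes from a quantitative statement that involves only the level sets of $u$. Given $\vec\rho$ and $\theta$, consider the non-increasing function
\[
\cH(k):=\frac{k^{1-\cL}}{\theta}+\sum_{i=1}^N\frac{k^{\lambda_i-\cL}}{\rho_i^{p_i}}+\sum_{i=1}^N\frac{k^{\Lambda_i-\cL}}{\rho_i^{q_i}},\qquad k>0 .
\]

\begin{theorem}\label{th2}
Let $\cL>\cM$, $r,s\in(0,\infty)$, $\Theta=\Theta(r,s)$ and $a\in(1,2]$. Let $u\in\PDG(\Omega_T)$ and $Q=Q_{\vec\rho,\theta}(x_0,t_0)$ with $Q_{8\vec\rho,8\theta}(x_0,t_0)\subset\Omega_T$. There is $\nu\in(0,1)$, depending only on the data, $r$, $s$ and $a$, such that if
\begin{equation}\label{small}
\sup_{h\ge k}\,h^{\Theta}\,\|\chi_{\{u>h\}}\|_{r,s;Q}\le\nu\,\cH(k)^{-\frac1r-\frac N{ps}}
\end{equation}
for some $k>0$, then $u\le ak$ a.e.\ in $Q_{\vec\rho/2,\theta/2}(x_0,t_0)$. In particular, if $\Theta<1$, then for every $k>0$
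\begin{equation}\label{sup}
\sup_{Q_{\vec\rho/2,\theta/2}(x_0,t_0)}u\le2k+\gamma\Big(\cH(k)^{\frac1r+\frac N{ps}}\|u\|_{r,s;Q}\Big)^{\frac1{1-\Theta}},
\end{equation}
with $\gamma$ depending only on the data, $r$ and $s$.
\end{theorem}

For $r=s>s_*$, the integral $\iint_Qu^s$ enters \eqref{sup} with the power $p/\varkappa_s$ found in \cite{CHSS}. For $r=s=s_*$, the theorem gives local boundedness as soon as
\begin{equation}\label{littleo}
|Q\cap\{u>h\}|=o(h^{-s_*})\qquad\text{as }h\to\infty
\end{equation}
on all interior cylinders. This covers $L^{s_*}$ and all Lorentz spaces $L^{s_*,b}$ with $b<\infty$. By the next theorem, $o$ cannot be replaced by $O$ in \eqref{littleo}.

\begin{theorem}\label{th3}
Let $\cL>\cM$ and assume {\rm(H1)} or {\rm(H2)}. There is $u\in\PDG(\Omega_T)$, essentially unbounded on a compact subset of $\Omega\times(0,T)$, such that for some constant $\gamma$ and all $h\ge1$
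\begin{equation}\label{weak}
\sup_{0<t<T}|\{u(\cdot,t)>h\}|\le\gamma h^{-\cS},\qquad\big|\{t:\|u(\cdot,t)\|_{L^\infty(\Omega)}>h\}\big|\le\gamma h^{1-\cL}.
\end{equation}
If $\cL>1$, then also $u\in L^\infty(0,T;L^{\cS}(\Omega))$. Under {\rm(H1)}, $u$ can be chosen to be a distributional solution of \eqref{proto} with $u\ge1$.
\end{theorem}

\begin{remark}[Scope of the converse]
Condition (H1) holds whenever $\Lambda\le1$, and for all exponents in the classes attached to \eqref{iso} and \eqref{proto}. Together with (H2), it covers $(p_i,q_i)$ growth with $m_i=n_i=m$ and any gaps $q_i-p_i$.

Moreover, (i)--(iii) involve only $N,m,p_i,m_i,\Lambda$. Replacing every $(n_i,q_i)$ by $(m,1+\Lambda/m)$ preserves these numbers and produces a class satisfying (H1) or (H2). Hence (i)--(iii) cannot be improved, as a condition on these numbers, for any of their values. We do not decide the converse for an individual class that violates both (H1) and (H2).
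\end{remark}

\begin{remark}
Consider $u_t=\sum_iD_i(|D_iu|^{p_i-2}D_iu)$ and let $P=\max(2,p_1,\dots,p_N)$. All non-negative local weak solutions are locally bounded if and only if $P\le p(N+2)/N$. Otherwise, membership in $L^s_{loc}$ guarantees local boundedness if and only if $s\ge P-2+N(P-p)/p$.
\end{remark}

\subsubsection*{Structure of the Proof}
Instead of following one level at each step of the iteration, we follow all levels $h\ge k$ at once, each measured in its own intrinsic units. A first, sublinear, iteration shows that the normalized energy is small at every level. A second, superlinear, one makes it vanish. Its exponent is $1+p/N$ whatever $r$ and $s$ are, so nothing degenerates on the critical line.

The examples are made of bumps of height $M$, widths $M^{-\beta_i}$ and lifetime $M^{1-\cL}$. Their energy is of order $M^{m+1-\cS}$, which tends to zero exactly when $\cL>\cM$. For $\cL>1$ the bumps enter $\Omega$ one after another through the lateral boundary.

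\subsubsection*{Comparison with known literature}
Case (i) with $p<N$, and case (ii) with $r=s$ and $p<N$, are due to \cite{CHSS}, from which we also take the quantity $\cH(k)$. The strict inequality $s>s_*$ is the usual assumption in the local theory; see \cite{DiB,BDGLS,YL,CVV} and the recent papers \cite{ACC,AV,CSSZ}. The use of the absolute continuity of the integral in a limit case goes back at least to \cite{FS}. For the Cauchy problem of the fast diffusion equation, the role of the critical Marcinkiewicz tail of the initial datum was identified by V\'azquez \cite{Vaz}. For \eqref{iso}, the unbounded solutions $c\,((T-t)|x|^{-p})^{1/(1-m(p-1))}$ are classical; see \cite{Vaz,BDGLS}.

Stationary counterexamples under anisotropic growth are due to Giaquinta \cite{Gia} and Marcellini \cite{Mar}. They lie beyond the elliptic Sobolev exponent, whereas ours start at the parabolic one. For elliptic $(p,q)$ growth, Hirsch and Sch\"affner \cite{HS} showed that $N$ can be replaced by $N-1$ in the Sobolev threshold. Theorem \ref{th3} excludes such a gain in $\PDG$. The idea of carrying concentrated sub-solutions into the domain is borrowed from the work of Albritton and Dong \cite{AD} on equations with drift.

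\medskip\noindent{\bf Structure of the paper:} Section 2 contains three auxiliary lemmas. In Section 3 we prove Theorem \ref{th2} and deduce Theorem \ref{th1}. The examples of Theorem \ref{th3}, which are needed for the converse part, are constructed in Section 4.

\section{Auxiliary material}

The first lemma is \cite[Chapter I, Lemma 4.1]{DiB}.

\begin{lemma}\label{fast}
Let $y_j\ge0$ satisfy $y_{j+1}\le AB^jy_j^{1+\delta}$, with $A,B>1$ and $\delta>0$. If $y_0\le A^{-1/\delta}B^{-1/\delta^2}$, then $y_j\to0$.
\end{lemma}

The second replaces the anisotropic Sobolev embedding and needs no relation between $p$ and $N$.

\begin{lemma}\label{FK}
Let $w:\R^N\to[0,1]$ satisfy $D_iw\in L^{p_i}(\R^N)$ for all $i$, and $|\{w>0\}|\le z<\infty$. Then, for every $h>0$,
\[
|\{w=1\}|\le\gamma\,z^{\frac pN}\sum_{i=1}^Nh^{\lambda_i-\bar\lambda}\int_{\R^N}|D_iw|^{p_i}\,dx .
\]
\end{lemma}

\begin{proof}
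We may assume $z>0$. Define $\ell_i$ by $\ell_i^{p_i}=(2z)^{p/N}h^{\lambda_i-\bar\lambda}$, so that the box $B=\prod_i(0,\ell_i)$ has measure $2z$. Suppose $w(x)=1$. Then $w(x+y)=0$ for $y$ in at least half of $B$. For such $y$, writing $y^{(i)}=(y_1,\dots,y_i,0,\dots,0)$, we have
\[
1\le\sum_{i=1}^NN^{p_i}\big|w(x+y^{(i)})-w(x+y^{(i-1)})\big|^{p_i},
\]
since one of the increments is at least $1/N$. Average over $y\in B$, integrate over $\{w=1\}$, and use $\|w(\cdot+y_ie_i)-w\|_{p_i}\le\ell_i\|D_iw\|_{p_i}$.
\end{proof}

The third lemma collects standard facts on solutions of \eqref{proto} that lie between two positive constants. It is used only in Section \ref{sol}. For positive $u$, equation \eqref{proto} reads
\[
\cP u:=u_t-\sum_{i=1}^ND_iA_i(u,D_iu)=0,
\]
where $A_i(u,\xi):=a_i(u)|\xi|^{p_i-2}\xi$ and $a_i(u):=m^{p_i-1}u^{\lambda_i-p_i+1}$.

\begin{lemma}\label{CD}
Let $K$ be an open cube and let $f$ be measurable with $1\le f\le M$. There is a unique weak solution $u\in C([0,\infty);L^2(K))$ of $\cP u=0$ with $u(\cdot,0)=f$, $u=1$ on $\partial K$, $1\le u\le M$, and $D_iu\in L^{p_i}(K\times(0,t))$ for all $t$. Moreover:
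\begin{itemize}
\item[(a)] Let $w$ be another solution of this kind. Alternatively, let $w\ge0$ be continuous with compact support in $K\times[0,t]$, with $w$ and all $A_i(w,D_iw)$ of class $C^1$ on $\{w>0\}$. Then
\[
\int_K(w-u)_+\,dx\Big|_0^t\le\iint_{(K\times(0,t))\cap\{w>0\}}|\cP w|\,dxd\tau .
\]
\item[(b)] The function $u$ satisfies \eqref{energy} in every cylinder of $K\times(0,\infty)$, with $C$ depending only on the exponents. For $k\ge1$, its extension by $1$ does so in every cylinder of $\R^N\times(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to work on a bounded time interval. Given a measurable $\tilde u$ with $1\le\tilde u\le M$, the problem with frozen coefficients $a_i(\tilde u)$ has a unique solution $u$ by the monotonicity method \cite[Chapter 2, Section 1]{Lions}. Testing with $(u-M)_+$ and $(1-u)_+$ gives $1\le u\le M$. Testing with $u-1$ bounds $\|D_iu\|_{p_i}$ independently of $\tilde u$. By the Aubin--Lions lemma, the map $\tilde u\mapsto u$ is compact in $L^1$. It is also continuous: if $\tilde u_n\to\tilde u$, then by monotonicity and dominated convergence
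\[
\tfrac12\sup_t\|u_n-u\|_{L^2(K)}^2\le\sum_i\iint|a_i(\tilde u_n)-a_i(\tilde u)|\,|D_iu|^{p_i-1}|D_i(u_n-u)|\to0 .
\]
Schauder's theorem now gives existence.

For (a), test the difference of the equations with $\min\{1,(w-u)_+/\epsilon\}$. In the second case this function vanishes outside $\{w>1\}$, a relatively compact subset of $\{w>0\}$, and $w$ may be replaced in the time term by the Lipschitz function $\max(w,1)$. Since $A_i$ is monotone in $\xi$ and $a_i$ is locally Lipschitz, the diffusion terms are bounded below by a constant multiple of
\[
-\sum_i\iint_{\{0<w-u<\epsilon\}}|D_iu|^{p_i-1}|D_i(w-u)|,
\]
which tends to zero with $\epsilon$. This proves (a), and with it uniqueness.

For (b), test with $(u^m-k^m)_+\zeta^q$ and apply Young's inequality. When $k\ge1$, this test function vanishes on $\partial K$ for any $\zeta$.
\end{proof}

\subsection{Notation}
The \emph{data} are $N$, $C$ and the exponents $p_i,q_i,m_i,n_i$. The letter $\gamma$ stands for positive constants that may vary between occurrences. In Section 3 they depend only on the data, $r$ and $s$. In Section 4 they may depend on $\Omega$, $T$ and the fixed profiles, but not on the heights of the bumps. Suprema are essential suprema, and test functions depending on a solution are understood via Steklov averages. We put
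\[
\kappa:=\cS-m-1=s_*-m-\cL=\frac Np(\cL-\cM).
\]

\section{Local Boundedness: Proof of Theorems \ref{th1}, \ref{th2}}

Fix $u\in\PDG(\Omega_T)$, a cylinder $Q=Q_{\vec\rho,\theta}(x_0,t_0)$ as in Definition \ref{def}, and $k>0$. Write $\cH=\cH(k)$. For $\frac12\le\sigma\le1$ and $h\ge k$ set
\[
K_\sigma:=K_{\sigma\vec\rho}(x_0),\qquad I_\sigma:=(t_0-\sigma\theta,t_0),\qquad Q_\sigma:=K_\sigma\times I_\sigma,
\]
\[
\mu_\sigma(h,t):=|K_\sigma\cap\{u(\cdot,t)>h\}|,\qquad E_\sigma(h):=\cH\iint_{Q_\sigma\cap\{u>h\}}u^{m+\cL}\,dxdt .
\]
The last quantity is finite by Definition \ref{def}. Both theorems rest on the following estimates.

\begin{lemma}\label{key}
Let $\frac12\le\sigma'=\sigma-\delta<\sigma\le1$, $h\ge k$, $h'=e^\delta h$ and $z>0$. Then
\begin{align}
\sup_{t\in I_{\sigma'}}\mu_{\sigma'}(h',t)&\le\gamma\delta^{-\gamma}h^{-m-1}E_\sigma(h),\label{k1}\\
\int_{\{t\in I_{\sigma'}:\ \mu_1(h,t)\le z\}}\mu_{\sigma'}(h',t)\,dt&\le\gamma\delta^{-\gamma}h^{-m-\bar\lambda}z^{\frac pN}E_\sigma(h),\label{k2}\\
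\iint_{Q_{\sigma'}\cap\{u>h'\}}u^{m+\cM}\,dxdt&\le\gamma\delta^{-\gamma}E_\sigma(h)^{1+\frac pN}.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
Put $E=E_\sigma(h)$, $\bar\sigma=\sigma-\delta/2$ and $h_j=e^{j\delta/2}h$, so that $h'=h_2$. Use \eqref{energy} at the level $h$, with $\zeta=1$ on $Q_{\bar\sigma}$, $\zeta=0$ on the parabolic boundary of $Q_\sigma$, and
\[
|\zeta_t|\le\frac2{\delta\theta},\qquad|D_i\zeta|\le\frac2{\delta\rho_i}.
\]
On $\{u>h\}$ the integrands on the right add up to at most $\gamma\delta^{-\gamma}\cH(u)u^{m+\cL}$, and $\cH(u)\le\cH$ there. On $\{u>h_1\}$ we have $G_h(u)\ge G_{e^{-\delta/2}u}(u)\ge\gamma^{-1}\delta^2u^{m+1}$. Therefore
\begin{equation}\label{cacc}
\sup_{t\in I_{\bar\sigma}}\int_{K_{\bar\sigma}\cap\{u>h_1\}}u^{m+1}\,dx+\sum_i\iint_{Q_{\bar\sigma}\cap\{u>h\}}u^{m+\lambda_i}|D_i\log u|^{p_i}\,dxdt\le\gamma\delta^{-\gamma}E .
\end{equation}
In particular
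\begin{equation}\label{slice}
\mu_{\bar\sigma}(h_j,t)\le\gamma\delta^{-\gamma}h_j^{-m-1}E\qquad\text{for }j\ge1,\ t\in I_{\bar\sigma},
\end{equation}
which contains \eqref{k1}.

Let $0\le\eta(x)\le1$ equal $1$ on $K_{\sigma'}$ and vanish outside $K_{\bar\sigma}$, with $|D_i\eta|\le2/(\delta\rho_i)$. For $j\ge0$ set
\[
w_j:=\eta\,\min\Big\{1,\frac2\delta\log_+\frac u{h_j}\Big\},\qquad F_j(t):=\sum_ih_j^{m+\lambda_i}\int|D_iw_j|^{p_i}\,dx .
\]
For a.e.\ $t$, Lemma \ref{FK} gives
\begin{equation}\label{fk}
\mu_{\sigma'}(h_{j+1},t)\le\gamma\,h_j^{-m-\bar\lambda}\mu_{\bar\sigma}(h_j,t)^{\frac pN}F_j(t).
\end{equation}
Next, in $K_{\bar\sigma}$,
\[
|D_iw_j|\le\frac2\delta|D_i\log u|\,\chi_{\{h_j<u<h_{j+1}\}}+\frac2{\delta\rho_i}\chi_{\{u>h_j\}},\qquad\sum_{j:\,h_j<u}h_j^{m+\lambda_i}\le\frac\gamma\delta u^{m+\lambda_i}.
\]
The strips $\{h_j<u<h_{j+1}\}$ are disjoint, and $\rho_i^{-p_i}u^{m+\lambda_i}\le\cH u^{m+\cL}$ on $\{u>h\}$. So \eqref{cacc} yields
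\begin{equation}\label{sumF}
\sum_{j\ge0}\int_{I_{\sigma'}}F_j\,dt\le\gamma\delta^{-\gamma}E .
\end{equation}
Now \eqref{k2} follows from \eqref{fk} with $j=0$. Finally, by \eqref{slice}, \eqref{fk} and the definition of $\cM$,
\[
h_{j+2}^{m+\cM}\mu_{\sigma'}(h_{j+1},t)\le\gamma\delta^{-\gamma}E^{\frac pN}F_j(t),\qquad j\ge1 .
\]
Summing over $j\ge1$ and using \eqref{sumF}, we obtain \eqref{k3}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Here $\kappa>0$. The intrinsic time and volume of the level $h$ are
\[
\tau(h):=\cH^{-1}h^{1-\cL},\qquad V(h):=\cH^{-\frac Np}h^{-\cS},
\]
and they satisfy $V(h)^{p/N}=\tau(h)h^{\bar\lambda-1}$. We measure level sets and energies in these units:
\[
X_\sigma(h):=\frac{|Q_\sigma\cap\{u>h\}|}{\tau(h)V(h)},\qquad Y_\sigma(h):=\frac{E_\sigma(h)}{h^{m+1}V(h)}=\cH^{\frac Np}h^\kappa E_\sigma(h).
\]
Splitting $\{u>h\}$ into the sets $\{2^jh<u\le2^{j+1}h\}$, we find
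\begin{equation}\label{cake}
Y_\sigma(h)\le\gamma\sum_{j\ge0}2^{-j\kappa}X_\sigma(2^jh).
\end{equation}
With $\sigma',h'$ as in Lemma \ref{key}, inequality \eqref{k3} gives
\begin{equation}\label{super}
X_{\sigma'}(h')\le\gamma\delta^{-\gamma}Y_\sigma(h)^{1+\frac pN}.
\end{equation}
Assumption \eqref{small} becomes
\begin{equation}\label{hyp}
\int_{I_1}\Big(\frac{\mu_1(h,t)}{V(h)}\Big)^{\frac rs}dt\le\nu^r\tau(h)\qquad\text{for all }h\ge k .
\end{equation}
Set $\epsilon:=\frac14\log a\in(0,\frac14)$.

\subsubsection{The energy is small at every level}
Let $R\ge1$, $z=R^{-N/p}$ and $Z=R^{s/r}$. We integrate $\mu_{\sigma'}(h',t)$ over three sets of times.
\begin{itemize}
\item Where $\mu_1(h,t)\le zV(h)$, we use \eqref{k2}.
\item Where $zV(h)<\mu_1(h,t)\le ZV(h)$, the integrand is at most $ZV(h)$. By \eqref{hyp} this set has measure at most $\nu^rz^{-r/s}\tau(h)$.
\item Where $\mu_1(h,t)>ZV(h)$, we use \eqref{k1}. By \eqref{hyp} this set has measure at most $\tau(h)/R$.
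\end{itemize}
The result is
\[
X_{\sigma'}(h')\le\gamma\delta^{-\gamma}\Big(\frac{Y_\sigma(h)}R+\nu^rR^B\Big),\qquad B:=\frac sr+\frac{Nr}{ps}.
\]
Write $W_\sigma(h):=1+\nu^{-r}Y_\sigma(h)$ and choose $R=W_\sigma(h)^{1/(B+1)}$. Then
\begin{equation}\label{sub}
X_{\sigma'}(h')\le\gamma\delta^{-\gamma}\nu^rW_\sigma(h)^\alpha,\qquad\alpha:=\frac B{B+1}<1 .
\end{equation}

Suppose that $W_\sigma(h)\le\Gamma(h/k)^b$ for all $h\ge k'$, where $k'\ge k$, $\Gamma\ge1$ and $0\le b\le\kappa$. Insert \eqref{sub} into \eqref{cake}. Since $\sum_j2^{-j(\kappa-\alpha b)}\le\sum_j2^{-j(1-\alpha)\kappa}\le\gamma$, we get
\begin{equation}\label{step}
W_{\sigma-\delta}(h)\le\gamma\delta^{-\gamma}\,\Gamma^\alpha(h/k)^{\alpha b}\qquad\text{for all }h\ge e^\delta k',
\end{equation}
with $\gamma\ge1$ independent of $\Gamma$ and $b$.

Because $E_1$ is non-increasing, the supposition holds with $\sigma=1$, $k'=k$, $b=\kappa$ and $\Gamma=W_1(k)<\infty$. Apply \eqref{step} $n$ times, with $\delta=2^{-n}\epsilon,2^{-n+1}\epsilon,\dots,2^{-1}\epsilon$ in this order. For $h\ge e^\epsilon k$ this gives
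\[
W_{1-\epsilon}(h)\le\Big(W_1(k)\,(h/k)^\kappa\Big)^{\alpha^n}\prod_{j=1}^n\Big(\gamma\,(2^j/\epsilon)^\gamma\Big)^{\alpha^{j-1}} .
\]
Keep $h$ fixed and let $n\to\infty$. As in the classical interpolation lemma \cite[Chapter I, Lemma 4.3]{DiB}, the first factor tends to $1$ and the product converges. Hence
\begin{equation}\label{start}
\sup_{h\ge e^\epsilon k}Y_{1-\epsilon}(h)\le\gamma\epsilon^{-\gamma}\nu^r .
\end{equation}

\subsubsection{The energy vanishes}
Let $\sigma_0=1-\epsilon$, $k_0=e^\epsilon k$, $\delta_j=2^{-j-1}\epsilon$, and
\[
\sigma_{j+1}=\sigma_j-\delta_j,\qquad k_{j+1}=e^{\delta_j}k_j,\qquad y_j:=\sup_{h\ge k_j}Y_{\sigma_j}(h).
\]
By \eqref{super}, $X_{\sigma_{j+1}}(h)\le\gamma\delta_j^{-\gamma}y_j^{1+p/N}$ for every $h\ge k_{j+1}$. Then \eqref{cake} gives
\[
y_{j+1}\le\gamma\epsilon^{-\gamma}2^{j\gamma}y_j^{1+\frac pN}.
\]
By \eqref{start} and Lemma \ref{fast}, $y_j\to0$ if $\nu$ is small in terms of the data, $r$, $s$ and $a$. Since $\sigma_j\ge\frac12$ and $k_j\le ak$, we conclude that $Y_{1/2}(ak)=0$, which is the first assertion.

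If $\Theta\le1$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\sup_{h\ge\tilde k}h^\Theta\|\chi_{\{u>h\}}\|_{r,s;Q}\le\tilde k^{\Theta-1}\|u\chi_{\{u>\tilde k\}}\|_{r,s;Q}.
\end{equation}
For $\Theta<1$ and $a=2$, condition \eqref{small} therefore holds at the level
\[
\tilde k=k+\Big(\nu^{-1}\cH(k)^{\frac1r+\frac N{ps}}\|u\|_{r,s;Q}\Big)^{\frac1{1-\Theta}},
\]
because $\cH(\tilde k)\le\cH(k)$. This proves \eqref{sup}.\qed

\begin{remark}\label{levels}
The proof uses \eqref{energy} only in subcylinders of $Q$ and only at levels $h\ge k$.
\end{remark}

\subsection{Proof of Theorem \ref{th1}}

\subsubsection{Case $\cL\le\cM$}
We argue as in \cite{CHSS}, with \eqref{k3} in place of the Sobolev embedding. Take $k=1$, $k_0\ge1$, $\sigma_0=1$, $\delta_j=2^{-j-2}$, and define $\sigma_j,k_j$ by the recursion above. By \eqref{k3}, the numbers $y_j=E_{\sigma_j}(k_j)$ satisfy $y_{j+1}\le\gamma2^{j\gamma}\cH y_j^{1+p/N}$. Moreover $y_0\to0$ as $k_0\to\infty$. So Lemma \ref{fast} gives $u\le2k_0$ in $Q_{1/2}$ for large $k_0$.

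\subsubsection{Case $\cL>\cM$}
Assume (ii) or (iii). If $r=\infty$, we may replace $r$ by a large finite number and keep $\Theta\le1$. With $r,s<\infty$, the right-hand side of \eqref{cheb} tends to zero as $\tilde k\to\infty$, by dominated convergence. Since $\cH$ is non-increasing, \eqref{small} holds for large $k$, and Theorem \ref{th2} applies.

\subsubsection{Necessity}
Suppose that (i)--(iii) all fail, and let $u$ be given by Theorem \ref{th3}. By \eqref{weak},
\[
\|\chi_{\{u>h\}}\|_{r,s;\Omega_T}\le\gamma h^{-\Theta(r,s)},\qquad h\ge1 .
\]
We have $u\le1+\sum_{j\ge0}2^{j+1}\chi_{\{u>2^j\}}$, and $\|\cdot\|_{r,s}^{\min(1,r,s)}$ is subadditive. Hence $u\in L^r(0,T;L^s(\Omega))$ whenever $\Theta(r,s)>1$. The only other case is $\cL>1$, $(r,s)=(\infty,\cS)$, and it is stated in Theorem \ref{th3}.\qed

\section{Examples: Proof of Theorem \ref{th3}}

Throughout this section $\cL>\cM$, that is, $\kappa=\cS-m-1>0$.

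\subsection{Condition (H2) -- Travelling Bumps}

We may assume that (H2) holds with $l=N$. Set
\[
b:=\frac{m+q_N'-n_N}m>0,\qquad\alpha_i:=\frac{m+\lambda_i}{mp_i}\ge1,\qquad\sigma_i:=(\alpha_i-1)p_i=\frac{(m_i-m)(p_i-1)}m .
\]
The shape of the bumps comes from a minimization problem.

\begin{lemma}\label{profile}
There are $\Gamma>0$ and a non-zero $v:\R^N\to[0,1]$, vanishing outside $[-1,1]^N$ and with $D_iv^{\alpha_i}\in L^{p_i}(\R^N)$, such that for all $k>0$ and all Lipschitz $0\le\zeta\le1$
\begin{multline*}
\frac12\sum_i\int v^{\sigma_i}|D_i(v-k)_+|^{p_i}\zeta^q+\int v^{b-1}(v-k)_+\zeta^q\\
\le\gamma\sum_i\int v^{\sigma_i}(v-k)_+^{p_i}|D_i\zeta|^{p_i}+\Gamma\int v^{\frac1m}(v-k)_+\zeta^q .
\end{multline*}
\end{lemma}

\begin{proof}
Among the functions $0\le v\le1$ that vanish outside $[-1,1]^N$ and have $D_iv^{\alpha_i}\in L^{p_i}(\R^N)$, minimize
\[
J(v):=\int_{\R^N}\Big(\sum_i\frac{|D_iv^{\alpha_i}|^{p_i}}{p_i\alpha_i^{p_i}}+\frac{v^b}b-\frac{\Gamma m}{m+1}v^{1+\frac1m}\Big)dx,
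\]
where $\Gamma$ is so large that $\inf J<0$. Along a minimizing sequence, $v^{\max_i\alpha_i}$ is bounded in $W^{1,1}$, so a subsequence converges a.e. By weak lower semicontinuity of the gradient terms and dominated convergence in the others, the limit $v$ is a minimizer. It is non-zero because $J(v)<0$.

Let $\varphi=(v-k)_+\zeta^q$. For $0<\epsilon<1$ the function $v-\epsilon\varphi$ is admissible. It equals $v$ on $\{v\le k\}$ and takes values in $(k,1]$ elsewhere. We may thus differentiate $J(v-\epsilon\varphi)$ at $\epsilon=0^+$, and minimality gives
\[
\int_{\{v>k\}}\Big[\sum_i\Big(v^{\sigma_i}|D_iv|^{p_i-2}D_iv\,D_i\varphi+\frac{\sigma_i}{p_i}v^{\sigma_i-1}|D_iv|^{p_i}\varphi\Big)+v^{b-1}\varphi-\Gamma v^{\frac1m}\varphi\Big]dx\le0 .
\]
Drop the non-negative terms with the factor $\sigma_i/p_i$, expand $D_i\varphi$, and use Young's inequality together with $q\ge p_i$.
\end{proof}

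After translations we may assume that $0\in\Omega$, that $v$ vanishes outside $[-2,2]^N$, and that $0$ is a density point of $\{v>c\}$ for some $c>0$. Let $d=\operatorname{diam}\Omega+2$. For $M\ge1$, $\omega:=M^{\cL-1}$ and $0\le t\le2d/\omega$, define
\[
U(x,t):=Me^{-\Gamma\omega t}\,v\Big(M^{\beta_1}x_1,\dots,M^{\beta_{N-1}}x_{N-1},M^{\beta_N}(x_N+d-\omega t)\Big)^{\frac1m}.
\]
This bump crosses $\Omega$ with speed $\omega$. It vanishes in $\Omega$ at both ends of its time interval, and we extend it by zero to all other times. We claim that $U$ satisfies \eqref{energy} in $\Omega\times\R$ with $C$ independent of $M$.

Write $\psi=(U^m-k^m)_+$. The height $\tilde M=Me^{-\Gamma\omega t}$ lies between $e^{-2\Gamma d}M$ and $M$. At a fixed time, apply Lemma \ref{profile} at the level $(k/\tilde M)^m$, multiply by $\omega\tilde M^{m+1}$ and change variables. Since
\[
\omega M^{1-\lambda_i-\beta_ip_i}=1,\qquad m(b-1)=q_N'-n_N,\qquad\omega M^{1+n_N-q_N'}=\omega^{q_N'},
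\]
we obtain
\begin{multline}\label{resc}
\frac1\gamma\sum_i\int U^{m\sigma_i}|D_i\psi|^{p_i}\zeta^q\,dx+\frac{\omega^{q_N'}}\gamma\int U^{q_N'-n_N}\psi\,\zeta^q\,dx\\
\le\gamma\sum_i\int U^{m\sigma_i}\psi^{p_i}|D_i\zeta|^{p_i}\,dx+\Gamma\omega\int U\psi\,\zeta^q\,dx .
\end{multline}
On the other hand, $(\partial_t+\omega D_N)G_k(U)=-\Gamma\omega U\psi$, so that
\begin{equation}\label{ddt}
\frac d{dt}\int G_k(U)\zeta^q\,dx+\Gamma\omega\int U\psi\,\zeta^q\,dx=q\int G_k(U)\zeta^{q-1}(\zeta_t+\omega D_N\zeta)\,dx .
\end{equation}
On $\{U>k\}$ we have $G_k(U)\le(U-k)\psi$ and $(U-k)^{q_N'}\le\gamma U^{q_N'-m}\psi$. Also $(q-1)q_N'\ge q$. For every $\epsilon>0$, Young's inequality therefore gives
\[
q\,\omega\,G_k(U)\zeta^{q-1}|D_N\zeta|\le\epsilon\,\omega^{q_N'}U^{q_N'-n_N}\psi\,\zeta^q+\gamma(\epsilon)\,U^{(n_N-m)(q_N-1)}\psi^{q_N}|D_N\zeta|^{q_N}.
\]
Add \eqref{resc} and \eqref{ddt}. The terms with $\Gamma\omega$ cancel, and for small $\epsilon$ the term with $\omega^{q_N'}$ is absorbed on the left. Integration in time proves the claim.

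Now take $M_j=2^jM_0$. Since $\cL>1$, for large $M_0$ the corresponding bumps $U_j$ can be shifted in time so that they live on disjoint subintervals of $(T/4,T/2)$. Put $u=\sum_jU_j$. By scaling,
\[
\sup_t\int_\Omega U_j^{m+1}\,dx+\iint_{\Omega_T}\Big(U_j^{m+\cL}+\sum_i\big|D_iU_j^{\frac{m+\lambda_i}{p_i}}\big|^{p_i}\Big)dxdt\le\gamma M_j^{-\kappa}.
\]
Thus the series converges in $C([0,T];L^{m+1}(\Omega))$, and $u$ has the regularity required in Definition \ref{def}. At each time at most one $U_j$ is non-zero, so the inequalities \eqref{energy} for the $U_j$ add up to \eqref{energy} for $u$.

Each $U_j$ is at most $M_j$, occupies at each time a set of measure at most $4^NM_j^{-\cS}$, and lives for a time $2dM_j^{1-\cL}$. This gives \eqref{weak} and $\int_\Omega u^{\cS}dx\le4^N$. Finally, at the middle of its time interval, $U_j$ exceeds $c^{1/m}e^{-\Gamma d}M_j$ on a subset of positive measure of any neighbourhood of $x=0$. By the continuity in time, $u$ is essentially unbounded on a compact subset of $\Omega\times(0,T)$.

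\subsection{Condition (H1) -- Solutions of the Anisotropic Equation}\label{sol}

If $\cL>1$, we may assume that $\lambda_N=\cL$. Then $\beta_N=0$, and $N\ge2$ because $\cS>0$.

\subsubsection{An approximate solution}
We first find a function $0\le w\le1$ of the second kind in Lemma \ref{CD}(a), a closed box $P$ and numbers $c,d>0$ such that
\begin{equation}\label{approx}
w\ge2c\quad\text{on }P\times[d,2d],\qquad\int_0^{2d}\!\!\int_{\{w>0\}}|\cP w|\,dxdt<c\,|P| .
\end{equation}
For $L\ge1$ let $\phi(z)=1$ if $|z|\le L$, $\phi(z)=0$ if $|z|\ge L+1$, and in between
\[
\phi(z)=\Big(1+\exp\Big(\frac1{L+1-|z|}-\frac1{|z|-L}\Big)\Big)^{-1}.
\]
The functions $A_i(\phi,\phi')$ are smooth on $\{\phi>0\}$, with derivatives bounded independently of $L$.

If $\cL=1$, take $L=1$, $w=\prod_{i\le N}\phi(x_i)$, $P=[-1,1]^N$, $c=\frac12$, and $d<T/4$ sufficiently small.

If $\cL>1$, we use the one-dimensional Barenblatt solution
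\[
B(z,t)=t^{-\alpha}\big(1-c_0|zt^{-\alpha}|^{p_N'}\big)_+^{\frac{p_N-1}{\lambda_N-1}},\qquad\alpha=\frac1{\lambda_N+p_N-1}.
\]
For a suitable $c_0>0$ one has $A_N(B,B_z)=-\alpha zB/t$, and hence $B_t=\partial_zA_N(B,B_z)$, on $\{B>0\}$. Let $[-R_0,R_0]$ be the support of $B(\cdot,1)$, put $R=R_0+\operatorname{diam}\Omega+1$, and take
\[
w=B(x_N,1+t)\prod_{i<N}\phi(x_i),\qquad P=[-L,L]^{N-1}\times[R,R+1].
\]
Since the support of $B$ expands indefinitely, the first condition in \eqref{approx} holds with $d$ and $c$ independent of $L$. On $\{w>0\}$ we have $|\cP w|\le|B_t|+\gamma$, where $B_t$ is integrable, and $\cP w=0$ if $|x_i|\le L$ for all $i<N$. So the integral in \eqref{approx} is $O(L^{N-2})$, while $|P|=(2L)^{N-1}$. The second condition follows for large $L$.

\subsubsection{Construction and unboundedness}
Let $K$ be an open cube centred at $0$ that contains the supports of $w(\cdot,t)$, $0\le t\le2d$, and all points within distance $\operatorname{diam}\Omega$ of $P$. For $j\ge1$ we use heights $M_j$ and starting times $t_j$ as follows.
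\begin{itemize}
\item If $\cL=1$, then $t_j=0$ and $M_j=2^{j+2}$.
\item If $\cL>1$, then $t_j=(1-2^{-j})T/2$. The $M_j$ are chosen in Section \ref{upper}, subject to $M_1\ge8$, $2dM_1^{1-\cL}<T/4$ and $M_{j+1}\ge2M_j$.
\end{itemize}
Define
\[
w_j(x,t):=M_j\,w\big(M_j^{\beta_1}x_1,\dots,M_j^{\beta_N}x_N,M_j^{\cL-1}(t-t_j)\big).
\]
Let $u_0\equiv1$. Let $u_j$ coincide with $u_{j-1}$ for $t<t_j$. For $t\ge t_j$, let $u_j$ be the solution of Lemma \ref{CD} that starts from $u_{j-1}(\cdot,t_j)+w_j(\cdot,t_j)$. By that lemma,
\begin{equation}\label{incr}
1\le u_{j-1}\le u_j\le2M_j,\qquad\sup_t\int_K(u_j-u_{j-1})\,dx\le\int_Kw_j(x,t_j)\,dx\le\gamma M_j^{1-\cS}.
\end{equation}
Set $u:=\lim_ju_j$.

The box $P_j:=\{x:(M_j^{\beta_i}x_i)_i\in P\}$ is contained in $P$ and has measure $M_j^{-\cS}|P|$. Since $\lambda_i+\beta_ip_i=\cL$, the function $\cP w_j$ is $M_j^{\cL}$ times the rescaled $\cP w$. Hence, for $d\le M_j^{\cL-1}(t-t_j)\le2d$, Lemma \ref{CD}(a) and \eqref{approx} give
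\[
\int_K(w_j-u_j)_+\,dx<cM_j|P_j|,\qquad\text{while }w_j\ge2cM_j\text{ on }P_j .
\]
At each such time, $u\ge u_j>cM_j$ on a subset of $P$ of positive measure. By compactness, there is a point $(x_*,t_*)\in P\times(0,T)$ in every neighbourhood of which $u$ is essentially unbounded.

Translate $\Omega$ so that $x_*\in\Omega$. Then $\Omega\subset K$. If $\cL>1$, then also $\Omega\subset\{x_N>R_0\}$, where every $w_j(\cdot,t_j)$ vanishes. In both cases, each $u_j$ is a bounded weak solution of \eqref{proto} in all of $\Omega_T$, with no jumps in time.

\subsubsection{Upper bounds}\label{upper}
Let $\cL=1$. For $4M_j\le h<4M_{j+1}$, \eqref{incr} gives at every time
\[
|\{u>h\}|\le|\{u-u_j>h/2\}|\le\gamma M_{j+1}^{1-\cS}/h\le\gamma h^{-\cS}.
\]
This proves \eqref{weak}, whose second part is trivial in this case.

Let $\cL>1$ and $b_j:=2-2^{1-j}$. We choose the $M_j$ inductively so that $u_{j-1}\le b_j$ for $t\ge t_j$. This is true for $j=1$. Assume it for some $j$. By \eqref{incr},
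\begin{equation}\label{mass}
|\{u_j(\cdot,t)>k\}|\le\frac{\gamma M_j^{1-\cS}}{k-b_j}\qquad\text{for }t\ge t_j,\ k>b_j .
\end{equation}
We need the following decay property, valid for $k\ge1$, $a\in(1,2]$, $z>0$ and $t'\ge t_j$.
\begin{itemize}
\item[(D)] If $u_j\le8k$ and $|\{u_j(\cdot,t)>k\}|\le z$ for $t\ge t'$, then $u_j\le ak$ for $t\ge t'+\gamma(a)k^{1-\bar\lambda}z^{p/N}$.
\end{itemize}
To prove it, extend $u_j$ by $1$ and apply Theorem \ref{th2} with $r=s=1$ in $K_{\vec\rho}(0)\times(t',t'+\theta)$. This is allowed by Lemma \ref{CD}(b) and Remark \ref{levels}. Take $\vec\rho$ so large that $K\subset K_{\vec\rho/2}(0)$ and $\cH(k)\le2k^{1-\cL}/\theta$. Then \eqref{small} follows from
\[
(8k)^{s_*}\theta z\le\nu\,(2k^{1-\cL}/\theta)^{-1-\frac Np},
\]
which holds for $\theta=\gamma(a)k^{1-\bar\lambda}z^{p/N}$. The bound $u_j\le ak$ persists at later times by Lemma \ref{CD}. This proves (D).

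Let $\varsigma:=\min\{(\cS-1)p/N,(\cL-1)/2\}>0$. For $4\le k\le M_j$ and $a=2$, by \eqref{mass}, the waiting time in (D) is at most
\[
\gamma k^{1-\bar\lambda}\big(M_j^{1-\cS}/k\big)^{\frac pN}=\gamma k^{1-\cL}(k/M_j)^{(\cS-1)\frac pN}\le\gamma k^{1-\cL}(k/M_j)^\varsigma .
\]
Given $8\le h<2M_j$, let $n\ge0$ be the least integer with $2^nh\ge M_j$. Apply (D) successively with $k=2^{n-1}h,2^{n-2}h,\dots,h/2$. Each step lowers the upper bound from $4k$ to $2k$, and the waiting times are bounded by a geometric progression. Thus
\begin{equation}\label{decay}
u_j\le h\qquad\text{for }t\ge t_j+\gamma h^{1-\cL}(h/M_j)^\varsigma .
\end{equation}
Take $h=8$, and then apply (D) once more with $k=(b_j+b_{j+1})/2$, $a=b_{j+1}/k$ and $z$ given by \eqref{mass}. The total waiting time tends to zero as $M_j\to\infty$. So we can fix $M_j$ such that $u_j\le b_{j+1}$ for $t\ge t_{j+1}$, which closes the induction.

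It follows that $u\le2$ for $t<t_1$ and for $t\ge T/2$, while $u=u_j\le2M_j$ for $t_j\le t<t_{j+1}$. For these last times, \eqref{mass} gives
\[
|\{u(\cdot,t)>h\}|\le\gamma h^{-\cS}(h/M_j)^{\cS-1},\qquad8\le h<2M_j .
\]
This yields the first part of \eqref{weak}. Integrating against $h^{\cS-1}dh$, it also yields $\sup_t\int_Ku^{\cS}dx<\infty$. The second part of \eqref{weak} follows from \eqref{decay}, because $\sum_{j:\,2M_j>h}(h/M_j)^\varsigma\le\gamma$.

\subsubsection{Passage to the limit}
It remains to check that $u$ belongs to $\PDG(\Omega_T)$ and solves \eqref{proto}. Write $K_T=K\times(0,T)$. The bounds \eqref{weak} were proved on all of $K$, and $s_*>m+\cL$, so $u\in L^{m+\cL}(K_T)$. By \eqref{incr},
\[
\sup_t\int_K(u_j-u_{j-1})^{m+1}dx\le\gamma M_j^{-\kappa},
\]
so $u_j\to u$ in $C([0,T];L^{m+1}(\Omega))$.

Test the equation for $u_n$ with $u_n^m-1$ on the intervals determined by the starting times. Adding $w_j(\cdot,t_j)$ increases $\int_KG_1\,dx$ by at most $(2M_j)^m\gamma M_j^{1-\cS}\le\gamma M_j^{-\kappa}$. These increments are summable, and therefore
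\begin{equation}\label{unif}
\sum_i\iint_{K_T}u_n^{m+\lambda_i}|D_i\log u_n|^{p_i}\,dxdt\le\gamma\qquad\text{for all }n .
\end{equation}
Hence $D_iu_n^{(m+\lambda_i)/p_i}$ converges weakly in $L^{p_i}$ to $D_iu^{(m+\lambda_i)/p_i}$.

The derivatives also converge in measure, by the argument of Boccardo and Gallou\"et \cite{BG}, which we recall. Let $l>n$, $z=u_l-u_n$ and $0<\epsilon<1$. Test the difference of the equations with $\min(z,\epsilon)$. By \eqref{incr}, the initial values and the jumps contribute at most $\gamma\epsilon$. On $\{z<\epsilon\}$ we have $u_n\le u_l\le2u_n$ and $|a_i(u_l)-a_i(u_n)|\le\gamma\epsilon u_n^{\lambda_i-p_i}$. Using \eqref{unif} and $u_n\ge1$, we get
\[
\sum_i\iint_{\{z<\epsilon\}}a_i(u_l)\big(|D_iu_l|^{p_i-2}D_iu_l-|D_iu_n|^{p_i-2}D_iu_n\big)D_iz\,dxdt\le\gamma\epsilon .
\]
The integrands are non-negative. The $i$-th one is bounded below by a constant $c(H)>0$ on the set where $\max(u,|D_iu_l|,|D_iu_n|)\le H$ and $|D_iz|\ge1/H$. Consequently
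\[
|\{|D_iz|\ge1/H\}|\le|\{\max(u,|D_iu_l|,|D_iu_n|)>H\}|+\frac{\gamma\epsilon}{c(H)}+|\{z\ge\epsilon\}| .
\]
By \eqref{unif}, the first term on the right is small for large $H$, uniformly in $l$ and $n$. Choosing next $\epsilon$ small and then $n$ large, we see that $(D_iu_n)_n$ is a Cauchy sequence in measure.

Finally,
\[
|A_i(u_n,D_iu_n)|\le\gamma\,u^{\frac{m+\lambda_i}{p_i}}\big|D_iu_n^{\frac{m+\lambda_i}{p_i}}\big|^{p_i-1},
\]
so the fluxes are equi-integrable by H\"older's inequality. By Vitali's theorem they converge in $L^1$ to the fluxes of $u$, and $u$ solves \eqref{proto} in $\Omega_T$. Each $u_n$ satisfies \eqref{energy} in $\Omega_T$ with the same $C$. The inequality passes to $u$ by Fatou's lemma in the gradient term and by monotone convergence in the others. This completes the proof of Theorem \ref{th3}.\qed

\end{document}
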